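\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\op}[1]{\mbox{\normalfont\textsc{#1}}}

\title{Orbit Counting for Interval Exchanges and Interval Pairings\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An interval pairing identifies two equally long intervals of $\{1,\dots,N\}$ by a translation or a reflection. We show that the orbits generated by $k$ pairings can be counted, and their weights computed, with $k\log^{O(1)}(kN)$ arithmetic operations. Earlier bounds for this problem of Agol, Hass and Thurston were at least quadratic in $k$, even for interval exchanges. For interval exchanges we need only $O(k\log N\log k)$ operations. The results give faster algorithms for counting the components of normal curves and surfaces, and for converting a bidirectional macro scheme into a Lempel--Ziv-type parse without decompressing it.
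\end{abstract}

\section{Introduction}\label{sec:intro}

Let $S$ be a normal surface in a triangulated $3$-manifold, that is, a surface meeting every tetrahedron in standard triangles and quadrilaterals. It is specified by the number of pieces of each type, written in binary, so it can be exponentially larger than its description. The same holds for a normal curve in a triangulated surface. Algorithms in low-dimensional topology depend on this compression. They must therefore answer questions as basic as whether $S$ is connected without ever drawing $S$. This is possible because the arcs of $S$ in a face come in three parallel families, and each family matches one interval of crossing points with another. The components of $S$ are the classes generated by these matchings. The same structure occurs in data compression, where a text is described by stating that certain substrings are copies of others.

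\paragraph{Problem statement.}
All intervals are intervals of integers, and the elements of $[1,N]$ are called \emph{cells}. A \emph{pairing} $g$ is a bijection between two intervals of cells, its \emph{bases}, that is either
\begin{itemize}
\item a \emph{translation} $x\mapsto x+c$, or
\item a \emph{reflection} $x\mapsto c-x$.
\end{itemize}
The common length of the two bases is denoted by $|g|$. The \emph{orbits} of a system of $k$ pairings are the connected components of the graph with edges $\{x,g(x)\}$. The \emph{orbit counting problem} asks for their number.

In the \emph{weighted} problem we are also given $O(k)$ marked cells, and integer weights on the cells that are constant on each of $O(k)$ intervals. We must decide which marks share an orbit. We must also list the total weights of all orbits, as $O(k)$ statements of the form ``$m$ orbits have weight $w$''.

Logarithms are binary, $k\ge2$, $N\ge4$, and $L=\log(kN)$. Running time counts arithmetic operations, including integer division, on numbers of $O(L+\log W)$ bits, where $W\ge1$ bounds the absolute values of the weights.

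\paragraph{Related work.}
Agol, Hass and Thurston~\cite{AHT} posed the problem and solved it in time polynomial in $k\log N$, in order to show that knot genus is in NP. Their algorithm has become a standard tool; see for example~\cite{Lac}. It removes cells from the right end by moves akin to those of Makanin~\cite{Mak}. Their analysis allows $O(k^2\log N)$ rounds, and a round may visit every pairing.

The case of curves, in which each cell lies in at most two bases, has been studied separately. Schaefer, Sedgwick and \v{S}tefankovi\v{c}~\cite{SSS} reduced it to word equations. Erickson and Nayyeri~\cite{EN} trace a normal curve with $X$ crossings in a surface with $n$ triangles in $O(\min\{X,n^2\log X\})$ time, and Eppstein~\cite{Epp} applied their algorithm to interval exchanges. In this case the moves are those of Rauzy induction~\cite{Rau}, as accelerated by Zorich~\cite{Zor}.

For strings, a system of translations is a system of substring equations, which can be solved in $O(N+k)$ time~\cite{GKRRW}. A text with a bidirectional macro scheme~\cite{SS} of $b$ phrases is known to have a Lempel--Ziv parse with $O(b\log N)$ phrases~\cite{NOP}, but that proof works on the decompressed text. To our knowledge it has been open, even for curves, whether orbits can be counted in time subquadratic in $k$ and polylogarithmic in $N$.

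Our starting point is an idea of Agarwal, Phillips and Sadri~\cite{APS} from isotonic regression. Each step of their dynamic program moves a linear number of breakpoints, but it moves a contiguous range of them by one affine map. Their \emph{affine composition tree} stores maps instead of coordinates, so a step takes logarithmic time. A round of orbit counting has the same character, with the ends of the bases as breakpoints.

We borrow several other ingredients. The potential for merging sorted lists is that of Farach and Thorup~\cite{FT}; see also~\cite{BEG,IO}. Section~\ref{sec:reach} combines the pairing rule of persistent homology~\cite{ELZ}, the heavy--light argument of Sleator and Tarjan~\cite{ST}, and a gap potential like the one used for mergeable trees~\cite{GKSTW}. The bound obtained there is analogous to the bound of Kempa and Kociumaka~\cite{KK} on irreducible LCP values, although the proof is different.

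\paragraph{Our results.}
We remove the quadratic dependence on $k$, with deterministic algorithms. For interval exchanges we count orbits in $O((k+\sum_g\log|g|)\log k)$ time (Section~\ref{sec:exchange}). This counts the components of a normal curve on an orientable surface in $O(n\log X\log n)$ time. For arbitrary translations we need $O(kL^3\log k)$ time (Section~\ref{sec:trans}). The weighted problem for arbitrary pairings takes $O(kL^3\log(kL))$ time (Section~\ref{sec:general}). The last two bounds are near-linear in $k$ but cubic in $\log N$. They improve on the $O(k^3\log N)$ work of~\cite{AHT} whenever $\log N\le k^{1-\varepsilon}$ for a fixed $\varepsilon>0$ and $k$ is large.

Two obstacles separate the general problem from the setting of~\cite{APS}. First, a moved range is wrapped around modulo a period and interleaves with the items where it lands. Section~\ref{sec:tree} adds such a $\op{Fold}$ operation to the composition tree. Second, fast rounds are not enough while there may be $k^2\log N$ of them. Section~\ref{sec:reach} proves the lemma that reduces this number to $O(k\log^2N)$. It compares the system with its own shift by one cell. The two differ by only $k$ edge insertions and $k$ deletions, so an amortized analysis applies, and its potential cancels because it is invariant under the shift.

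\section{Reach Functions}\label{sec:reach}

Until Section~\ref{sec:general} all pairings are translations. For each pairing $g$ and each $1\le d\le|g|$, join the $d$th cells from the left of its two bases by an edge of \emph{depth} $d$. Let $G$ be the resulting multigraph. A pairing is \emph{trivial} if its bases coincide, in which case its edges are loops.

The \emph{reach} $\rho(x)$ of a cell $x$ is the largest $d$ such that $x$ is joined to a smaller cell by a path whose edges all have depth at least $d$. If there is no such path, then $\rho(x)=0$ and $x$ is a \emph{root}. Each orbit has exactly one root, its smallest cell.

We simplify a system on $[1,R]$ by the following moves, which are those of~\cite{AHT}. In (M2) and (M3), $g$ has bases $[l,R]$ and $[l-p,R-p]$ with $p\ge1$.
\begin{itemize}
\item[(M1)] Delete a trivial pairing.
\item[(M2)] \emph{Slide} a base of another pairing that is contained in $[l,R]$, that is, translate it by $-p$.
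\item[(M3)] Remove the cell $R$, provided that it lies in no base or only in the base $[l,R]$ of $g$. In the second case remove the last cell from both bases of $g$, and delete $g$ if it becomes empty.
\end{itemize}

\begin{lemma}\label{lem:moves}
The moves do not change the reach of any remaining cell, nor which remaining cells share an orbit. Moreover, $\rho(R)$ is the largest length of a base of a nontrivial pairing that ends at $R$, or $0$ if there is none.
\end{lemma}
\begin{proof}
It suffices to show, for every $d$, that connectivity of the remaining cells by edges of depth at least $d$ is preserved. Move (M1) deletes loops, and (M3) deletes an isolated vertex or a leaf. Move (M2) takes edges at cells $x\in[l,R]$ and reattaches them at $x-p$. Such an edge has depth at most $x-l+1$, because its base lies in $[l,R]$. The edge $\{x,x-p\}$ of $g$ has depth exactly $x-l+1$, so it is available whenever the reattached edge is.

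For the second claim, every edge at $R$ that is not a loop leads to a smaller cell. Its depth is the length of its base.
\end{proof}

We use the following form of the inequality of arithmetic and geometric means three times:
\begin{equation}\label{eq:amgm}
\log(u+v)\ \ge\ 1+\tfrac12\log u+\tfrac12\log v\qquad(u,v>0).
\end{equation}

Let $\lambda=\log N\ge2$. Let $H$ be any multigraph on $[1,N]$ whose edges have positive depths and are listed in order of non-increasing depth. Define reach in $H$ as above. Start with singleton components and add the edges in the listed order, as in Kruskal's algorithm. When an edge unites two different components, call the smaller of their two minima its \emph{winner} and the larger its \emph{loser}. A root is never a loser. Every other cell is the loser of exactly one edge, and the depth of that edge is its reach.

An edge is an \emph{upset} if the component of its loser has strictly more cells than the component of its winner. The \emph{term} of an upset is $\lambda+\log(\text{loser}-\text{winner})$, which lies in $[\lambda,2\lambda]$. All other edges have term $0$. Let $\Phi(H)$ be the sum of all terms.

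\begin{lemma}\label{lem:insert}
Let $H+f$ be obtained by inserting one edge $f$ into the list, at any place consistent with its depth. The number of cells whose reach changes is at most $\Phi(H)-\Phi(H+f)+O(\lambda^2)$.
\end{lemma}
\begin{proof}
Let $f=\{a,b\}$, and run the processes for $H$ and $H+f$ side by side. They agree until $f$ is reached. If $a$ and $b$ are then in one component, nothing changes at all. Otherwise, let $A$ and $B$ denote the current components of $a$ and $b$ in the process for $H$. From now on, the partition for $H+f$ is the partition for $H$ with $A$ and $B$ united.

If some edge unites $A$ with $B$ in $H$, then it has no loser and no term in $H+f$, and afterwards the processes agree. Apart from that edge and $f$, an edge can behave differently only if, while $A\ne B$, it unites some $C\in\{A,B\}$ with a third component $Z$. Call such an edge \emph{attaching}. In $H+f$ it unites $A\cup B$ with $Z$. A cell whose reach changes is a loser in $H+f$, either of $f$ or of an attaching edge whose loser has changed.

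An attaching edge is \emph{light} if $|C|\le|Z|$. It at least doubles $C$, so the number $n_0$ of light edges is at most $2\lambda$.

Consider an attaching edge that is not light. Just before it, let $\alpha=\min C$, let $\alpha'$ be the minimum of the other one of $A$ and $B$, and let $\sigma=\min Z$. The edge is an upset in $H$ exactly when $\sigma<\alpha$, and in $H+f$ exactly when $\sigma<\min\{\alpha,\alpha'\}$. We also follow the quantity $D=|\min A-\min B|\in[1,N]$, which only attaching edges change. There are three cases.
\begin{itemize}
\item $\alpha<\alpha'$, or $\alpha'<\alpha<\sigma$. The loser and the term are the same in both processes, and $D$ does not decrease.
\item $\alpha'<\sigma<\alpha$. The edge is an upset in $H$ but not in $H+f$, so its term drops by at least $\lambda$. Let $n_1$ be the number of these edges.
\item $\sigma<\alpha'<\alpha$. The edge takes $D$ from $D^-=\alpha-\alpha'$ to $D^+=\alpha'-\sigma$. It is an upset in both processes, and the difference between its loser and winner goes from $D^-+D^+$ in $H$ to $D^+$ in $H+f$. By~\eqref{eq:amgm}, its term changes by at most $-1+\frac12(\log D^+-\log D^-)$. Let $n_2$ be the number of these edges.
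\end{itemize}
Over all attaching edges, the changes of $\log D$ sum to at most $\lambda$. A light edge or an edge of the second kind contributes at least $-\lambda$ to this sum, and an edge of the first kind contributes at least $0$. Hence the edges of the third kind contribute at most $(1+n_0+n_1)\lambda$. The edge $f$ and each light edge raise $\Phi$ by at most $2\lambda$. Therefore
\[
\Phi(H+f)-\Phi(H)\ \le\ 2\lambda(1+n_0)-\lambda n_1-n_2+\tfrac{\lambda}{2}(1+n_0+n_1)
\ \le\ \tfrac{5\lambda}{2}(1+n_0)-n_1-n_2 .
\]
At most $1+n_0+n_1+n_2$ cells change their reach, and $n_0\le2\lambda$, which proves the lemma.
\end{proof}

Call a cell $x\ge2$ a \emph{jump} of the system if $\rho(x-1)\ge\rho(x)\ge1$.

\begin{lemma}\label{lem:jumps}
A system of $k$ translations has $O(k\log^2N)$ jumps.
\end{lemma}
\begin{proof}
List the edges of $G$ by decreasing depth, breaking ties by the index of the pairing. Let $G'$ be $G$ without its edges of depth $1$. Let $H$ be $G$ without the deepest edge of each pairing.

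The shift $x\mapsto x-1$ maps the edges of $G'$ bijectively onto those of $H$, and it lowers every depth by one. It preserves the order of the edges, the order of the cells, and differences between cells. The cell $1$ is isolated in $G'$, and the cell $N$ is isolated in $H$. It follows that
\[
\Phi(H)=\Phi(G')\qquad\text{and}\qquad \rho_H(x-1)=\max\{\rho(x)-1,\,0\}\quad\text{for }x\ge2 .
\]
The list of $G'$ is a prefix of the list of $G$ and terms are nonnegative, so $\Phi(G')\le\Phi(G)$.

We obtain $G$ from $H$ by inserting $k$ edges. Summing Lemma~\ref{lem:insert} over these insertions shows that $\rho$ and $\rho_H$ differ on at most
\[
\Phi(H)-\Phi(G)+O(k\lambda^2)\le O(k\lambda^2)
\]
cells. If $x$ is a jump, then $\rho(x-1)>\rho(x)-1=\rho_H(x-1)$, so $x-1$ is one of these cells.
\end{proof}

\section{Composition Trees with Folding}\label{sec:tree}

We maintain a set of at most $M$ \emph{items}, where $M\ge2$. An item has a \emph{position} in $[0,N]$, a \emph{length}, and a \emph{value}. Its \emph{left end} is its position minus its length plus one. A base is stored as an item whose position is its right end. To break ties, each item has an identifier in $[0,M-1]$, and items are sorted by the \emph{key} $M\cdot\text{position}+\text{identifier}$.

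As in~\cite{APS}, the items are the nodes of a red-black tree, and a node stores a map rather than its position. Here the maps are translations. The position of an item is obtained by composing the maps on its path from the root. Changing one map translates a whole subtree, and a rotation changes only $O(1)$ maps.

Each node also stores, for its subtree, the largest length, the sum of the values, and the smallest left end relative to its own position. These are recomputed from the children in $O(1)$ time. Standard methods then give the following operations in $O(\log M)$ time each.
\begin{enumerate}
\item Insert or delete an item, or find its position from a pointer to it.
\item Split a tree at a key, translate a tree, or concatenate two trees.
\item $\op{Longest}(y)$: return a longest item with position greater than $y$.
\item $\op{Last}(l)$: return the largest position of an item with left end less than $l$, or $0$ if there is none.
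\item $\op{Sum}(y)$: return the total value of the items with position at least $y$.
\end{enumerate}
We need one more operation, which does not preserve the order of the items.
\begin{enumerate}
\setcounter{enumi}{5}
\item $\op{Fold}(y,p)$, for $1\le p\le y\le N$: translate every item with position greater than $y$ by the multiple of $-p$ that brings it into the \emph{window} $(y-p,y]$.
\end{enumerate}

To perform it, split off the items with position greater than $y-p$. Split these into their nonempty \emph{chunks}, the $j$th chunk consisting of the positions in $(y+(j-1)p,\,y+jp]$ for $j\ge0$. Each nonempty chunk is found from the first item that remains. Translate the $j$th chunk by $-jp$, and put the chunks in a heap ordered by their first keys. Then repeatedly take the first chunk, split it at the first key of the next chunk in the heap, append the front part to the output, and return the rest to the heap. Finally, concatenate the output to the untouched items. The time is $O(s\log M)$, where $s$ is the number of maximal runs of the output that come from a single chunk.

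Let $U=M(N+1)$, and let $\Psi$ be the sum of the logarithms of the gaps between consecutive keys. Every gap lies in $[1,U]$, so $\Psi\ge0$. An insertion or deletion raises $\Psi$ by $O(\log U)$.

\begin{lemma}\label{lem:fold}
A $\op{Fold}$ whose output has $s$ runs changes $\Psi$ by at most $2\log U+2-s$.
\end{lemma}
\begin{proof}
Let $x_1<\dots<x_m$ be the keys that are split off. The case $m\le1$ is immediate, so let $m\ge2$. Place these keys on a circle of length $Mp$ by reducing them modulo $Mp$. They land on distinct points, because the identifiers are distinct. The output is this circle cut open at one gap. Let $\delta^+(x)$ and $\delta^-(x)$ be the circular gaps after and before $x$.

Walk along the circle from $x_i$ for the distance $x_{i+1}-x_i$. Call $i$ \emph{intact} if the walk traverses just one gap, and \emph{broken} otherwise. Let $b$ be the number of broken indices. The intact indices account for $m-1-b$ of the $m$ circular gaps, each with its original length. Call the other $b+1$ circular gaps \emph{new}. If two neighbors in the output are separated by a gap that is not new, then they were translated by the same amount, so they come from the same chunk. Hence $s\le b+2$.

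The new gaps are those that follow $x_m$ and the $x_i$ with $i$ broken. They are also those that precede $x_1$ and the $x_{i+1}$ with $i$ broken. For a broken $i$ we have $x_{i+1}-x_i\ge\delta^+(x_i)+\delta^-(x_{i+1})$. Averaging the two descriptions and applying~\eqref{eq:amgm} gives
\[
\sum_{\delta\text{ new}}\log\delta
\ \le\ \log U+\sum_{i\text{ broken}}\frac{\log\delta^+(x_i)+\log\delta^-(x_{i+1})}{2}
\ \le\ \log U-b+\sum_{i\text{ broken}}\log(x_{i+1}-x_i).
\]
The gap between the untouched items and the output adds at most $\log U$ more.
\end{proof}

Summing Lemma~\ref{lem:fold} over a sequence of operations gives the following.

\begin{theorem}\label{thm:tree}
Starting from the empty set, any sequence of $m$ insertions, deletions, queries and $\op{Fold}$ operations takes $O(m\log(MN)\log M)$ time.
\end{theorem}

\section{Orbits of Interval Exchanges}\label{sec:exchange}

We first describe the \emph{sweep} that both of our algorithms carry out. Start with $R=N$. While $R>0$, choose a longest base ending at $R$ and perform one of three steps.
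\begin{itemize}
\item \emph{Root step.} No base ends at $R$. Let $y$ be the largest right end of a base, or $0$ if there is none. Remove the cells of $(y,R]$ by (M3).
\item \emph{Trivial step.} The pairing of the chosen base is trivial. Delete it.
\item \emph{Carrier step.} Otherwise the pairing, called the \emph{carrier}, has bases $[l,R]$ and $[l-p,R-p]$ with $p\ge1$. Say that a base of another pairing \emph{overhangs} if its left end is less than $l$. As long as $R\ge l$ and no overhanging base ends at $R$, slide every base of another pairing that ends at $R$, remove the cell $R$, and decrease $R$ by one.
\end{itemize}
A carrier step removes at least one cell, because the chosen base is a longest one. It ends either when the carrier is \emph{exhausted} or at an overhanging base. By Lemma~\ref{lem:moves}, root steps remove only roots and carrier steps remove none. The number of orbits is therefore the number of cells removed by root steps. A carrier step that removes $(y,R]$ produces a \emph{phrase}, which records that every $x\in(y,R]$ lies in the orbit of $x-p$.

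For the rest of this section, suppose that every cell lies in at most two bases. This includes all interval exchanges. A greedy pass from left to right divides the bases into two \emph{layers}, each consisting of pairwise disjoint intervals. We store each layer in its own composition tree.

\begin{lemma}\label{lem:layers}
Each step can be performed in $O(\log k)$ time, and it leaves the bases in two layers.
\end{lemma}
\begin{proof}
Only carrier steps need an argument. Suppose that $[l,R]$ is in the first layer. All other bases that meet $[l,R]$ are then in the second layer. Take the two bases of the carrier out of the trees, and put back what remains of them at the end.

If $p\le R-l$, then $[l-p,R-p]$ meets $[l,R]$ and belongs to the second layer. The bases of other pairings that meet $[l,R]$ then lie in $(R-p,R]$. Removing $p$ cells slides each of them once and reproduces the same configuration with a shorter carrier. We perform $j=\lfloor(R-l)/p\rfloor$ such periods at once, by translating this suffix of the second layer by $-jp$ and decreasing $R$ by $jp$.

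Now the two bases of the carrier are disjoint. Let $y=\max\{l-1,\op{Last}(l)\}$, with the query made in the second layer. The step ends at $y$. The bases of other pairings that end beyond $y$ form a suffix of the second layer and lie in $(y,R]$. Sliding takes them into $(y-p,R-p]$, which the lower base of the carrier vacates. We split them off, translate them, and splice them into the layer of that base.
\end{proof}

\begin{lemma}\label{lem:chains}
The sweep has $O(k+\sum_g\log|g|)$ steps.
\end{lemma}
\begin{proof}
There are at most $k$ trivial steps, and no two root steps are consecutive. It remains to count carrier steps.

Suppose that a carrier step does not exhaust its carrier. Then exactly two bases end at the new $R$: the remainder of the carrier, and a longer, overhanging base. The pairing of the latter is not trivial, since otherwise $R$ would lie in three bases. It is therefore the next carrier. The cells of the remainder lie in no third base, so the next step removes all of them.

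The carrier steps thus form at most $k$ chains, each ending with an exhausted carrier. In a chain of $m\ge2$ steps, let the $i$th step shorten its carrier from length $a_i$ to length $b_i$, so that $b_m=0$. We have shown that $a_i\ge b_{i-1}+b_i$ for $i\ge2$. The chain decreases the sum of $\log|g|$ over the existing pairings by at least
\[
\sum_{i=2}^{m-1}\log\frac{a_i}{b_i}+\log a_m
\ \ge\ (m-2)+\tfrac12\log b_1-\tfrac12\log b_{m-1}+\log b_{m-1}\ \ge\ m-2,
\]
where we used~\eqref{eq:amgm}. This sum is nonnegative and never increases.
\end{proof}

\begin{theorem}\label{thm:exchange}
If every cell lies in at most two bases, the orbits of $k$ translations can be counted in $O((k+\sum_g\log|g|)\log k)$ time.
\end{theorem}

\begin{corollary}
Let a normal curve on an orientable surface with $n\ge2$ triangles cross each edge $e$ exactly $x_e$ times. Its components can be counted in $O((n+\sum_e\log(x_e+1))\log n)$ time.
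\end{corollary}
\begin{proof}
For each edge $e$ and each of the two directions across it, take $x_e$ cells. Order them from left to right as seen when crossing in that direction. A triangle contains three families of parallel arcs, each of which can be traversed in two directions. Since the surface is oriented, this gives at most six translations per triangle. A pairing that starts on $e$ has length at most $x_e$, and at most four start on $e$. A directed crossing has at most one successor and one predecessor, so Theorem~\ref{thm:exchange} applies. Each component of the curve yields two orbits, one for each direction.
\end{proof}

\section{Orbits of Translations}\label{sec:trans}

For an arbitrary system of translations we run the same sweep, with all bases in one composition tree and $M=2k$. The query $\op{Longest}(R-1)$ selects the base, and a pointer gives the position of its partner. Root steps and trivial steps take $O(1)$ tree operations.

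\begin{lemma}\label{lem:carrier}
A carrier step can be performed with $O(1)$ tree operations, of which at most two are folds.
\end{lemma}
\begin{proof}
Take the two bases of the carrier out of the tree, and put back what remains of them at the end. Let $y_0=\max\{l-1,\op{Last}(l)\}$, so that no overhanging base ends beyond $y_0$. Let $\Lambda$ be the length of $\op{Longest}(y_0)$, or $1$ if no base ends beyond $y_0$. Put
\[
y_1=\max\{y_0,\ l+\Lambda-2\}.
\]
A base of length at most $\Lambda$ that ends beyond $y_1$ has left end at least $l$. Hence the step does not stop before $R$ has dropped to $y_1$. Until then it slides every base repeatedly, as long as that base ends beyond $y_1$. The combined effect is $\op{Fold}(y_1,p)$. If $y_1=y_0$, the step is complete.

Otherwise $\Lambda\ge2$, and some base of length $\Lambda$ had left end at least $l$ and thus ended beyond $y_1$. It now ends in $(y_1-p,y_1]$, so its left end is at most $y_1-\Lambda+1=l-1$, and it overhangs. Recompute $y_2=\max\{l-1,\op{Last}(l)\}$, which therefore lies in $(y_1-p,y_1]$. No base ending in $(y_2,y_1]$ overhangs, and one slide takes such a base below $y_2$. The step thus stops at $y_2$, and $\op{Fold}(y_2,p)$ completes it.
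\end{proof}

\begin{lemma}\label{lem:steps}
The sweep has $O(k\log^2N)$ steps.
\end{lemma}
\begin{proof}
At most $k$ steps delete a pairing, either because it is trivial or because it is exhausted. At most $k$ steps immediately precede a trivial step, and no two root steps are consecutive. It remains to count the carrier steps that stop at an overhanging base and are followed by another carrier step.

Let such a step stop at $y\ge l$. When it came to the cell $y+1$, no overhanging base ended there, and the carrier had the base $[l,y+1]$. By Lemma~\ref{lem:moves}, $\rho(y+1)=y+2-l\ge1$. The next carrier is nontrivial, and its base ending at $y$ is at least as long as the overhanging base. Hence $\rho(y)\ge y+2-l$.

The moves preserve reach, so $y+1$ is a jump of the original system. Different steps give different jumps, and Lemma~\ref{lem:jumps} applies.
\end{proof}

Lemmas~\ref{lem:carrier} and~\ref{lem:steps} and Theorem~\ref{thm:tree} give the following.

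\begin{theorem}\label{thm:trans}
Given $k$ translations, one can partition $[1,N]$ into $O(k\log^2N)$ phrases and intervals of roots in $O(kL^3\log k)$ time. In particular, the orbits can be counted within this time.
\end{theorem}

A second pass over this partition locates marks and accumulates weights. The details are in Appendix~\ref{app:weights}.

\begin{lemma}\label{lem:weights}
Given also $O(k)$ marks and weights that are constant on $O(k)$ intervals, one can find the root and the total weight of the orbit of every mark in $O(kL^3\log(kL))$ time.
\end{lemma}

A \emph{bidirectional macro scheme} divides a text of length $N$ into $b$ blocks. Each block is a literal symbol or a copy of another substring, which may lie on either side. The scheme is \emph{valid} if following the copies from any position leads to a literal.

\begin{corollary}
In $O(b\log^3(bN)\log(b\log N))$ time one can decide whether a scheme with $b\ge2$ blocks is valid. If it is, one can within the same time parse its text into $O(b\log^2N)$ literals and copies from earlier positions, where a copy may overlap its source.
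\end{corollary}
\begin{proof}
Each copy is a translation. Every position other than a literal points to exactly one position. An orbit therefore contains at most one literal, and it contains one exactly when all its positions lead to a literal. So the scheme is valid if and only if there are as many orbits as literals. In that case Lemma~\ref{lem:weights}, with the literals as marks, gives the symbol at each root. The phrases of Theorem~\ref{thm:trans} are the required copies.
\end{proof}

\section{Orbits of General Pairings}\label{sec:general}

We now allow reflections. Write $\bar x=2N+1-x$ for the \emph{mirror image} of a cell, and form the \emph{doubled system} on $[1,2N]$ as follows.
\begin{itemize}
\item A translation $g$ is replaced by $x\mapsto g(x)$ and $\bar x\mapsto\overline{g(x)}$.
\item A reflection $g$ is replaced by $x\mapsto\overline{g(x)}$ and $\bar x\mapsto g(x)$.
\end{itemize}
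All $2k$ new pairings are translations, and their graph is a double cover of the original graph. An original orbit therefore lifts either to two orbits that mirror each other, each a copy of it, or to one orbit that is its own mirror image and covers it twice. Mirror the weights and their intervals as well. It remains to tell the two kinds of lift apart.

A \emph{border} is a pair $(c,c+1)$ such that some base or some weight interval of the doubled system contains exactly one of $c$ and $c+1$. There are $O(k)$ borders, and they include $(0,1)$ and $(2N,2N+1)$. An orbit is \emph{last} if it contains the cell $c$ of some border, and \emph{first} if it contains the cell $c+1$ of some border.

\begin{lemma}\label{lem:families}
The orbits of the doubled system fall into $O(k)$ \emph{families} of the form $Q,Q+1,\dots,Q+m-1$. In each family only $Q$ is first, only $Q+m-1$ is last, and all orbits have the same weight. Mirroring maps each family onto a family in reverse order.
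\end{lemma}
\begin{proof}
Suppose that an orbit $Q$ is not last. For every $x\in Q$, the cells $x$ and $x+1$ then lie in the same bases and have the same weight. The edges at $x+1$ are the edges at $x$ shifted by one. Hence $Q+1$ is an orbit of the same weight, and it is not first. Symmetrically, if $Q$ is not first, then $Q-1$ is an orbit that is not last.

This partitions the orbits into families. Each family starts at an orbit containing a border cell, so there are $O(k)$ of them. The set of borders is symmetric under mirroring, and mirroring exchanges first and last orbits.
\end{proof}

Apply Lemma~\ref{lem:weights} to the doubled system. As marks, use the given marks, their mirror images, and all cells of $[1,2N]$ that belong to borders. This yields the roots and weights of all first and last orbits.

The roots of a family form an interval. It starts at the root of a first orbit and ends at the smallest root of a last orbit that is not to its left. Sorting thus gives all families. If the first orbit of a family contains the border cell $c$, then the image of the family is the one whose last orbit contains $\bar c$.

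Two distinct families that mirror each other, with $m$ orbits of weight $w$ each, account for $m$ original orbits of weight $w$. A family that is its own image accounts for $\lfloor m/2\rfloor$ original orbits of weight $w$, and for one of weight $w/2$ if $m$ is odd. Finally, two original marks $x$ and $y$ share an orbit exactly when $x$ has the same root as $y$ or as $\bar y$.

\begin{theorem}\label{thm:general}
For any system of $k$ pairings on $[1,N]$, the orbit counting problem and its weighted version can be solved deterministically in $O(kL^3\log(kL))$ time, where $L=\log(kN)$.
\end{theorem}

\begin{corollary}
Let $S$ be a normal surface that crosses the edges of a triangulation with $t$ tetrahedra $N$ times. The number of components of $S$, and their Euler characteristics with multiplicities, can be computed in $O(tL^3\log(tL))$ time, where $L=\log(tN)$.
\end{corollary}
\begin{proof}
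We use the reduction of~\cite{AHT}. Number the crossing points consecutively along each edge. Each of the $O(t)$ families of parallel arcs is a pairing, and the orbits correspond to the components of $S$.

Give every point weight $1$. For each family of parallel arcs, subtract $1$ at one end of every arc. For each family of parallel discs, add $1$ at one corner of every disc. If the same end or corner is used throughout a family, each of these $O(t)$ changes affects an interval. The weight of an orbit is then the Euler characteristic of its component, and Theorem~\ref{thm:general} applies.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that orbits of interval pairings can be counted in time near-linear in the number of pairings and polylogarithmic in the number of cells. Composition trees make each step of the sweep cheap, and invariance under a shift makes the steps few. Two extensions need no new ideas.
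\begin{itemize}
\item Weights may be vectors with $d$ coordinates, at the cost of a factor $d$ in the running time.
\item There may be $q>k$ marks or weight intervals. Theorem~\ref{thm:general} then holds with $q$ in place of $k$, by adding trivial pairings.
\end{itemize}

The main remaining question is whether $k\log N\cdot\log^{O(1)}k$ operations suffice for arbitrary pairings, as they do for interval exchanges. This matters when $\log N$ is comparable to $k$, which does happen for normal surfaces. In that range Theorem~\ref{thm:general} gives no improvement. With our method, such a bound would require removing a factor $\log N$ from Lemma~\ref{lem:jumps} and another from Theorem~\ref{thm:tree}.

\appendix

\section{Marks and Weights}\label{app:weights}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
We go through the partition of Theorem~\ref{thm:trans} from right to left, using a new composition tree whose items we call \emph{tokens}. When the unprocessed cells are $[1,R]$, the \emph{current weight} of a cell $x\le R$ is $w(x)=\op{Sum}(x)$. Initially, $O(k)$ tokens at the right ends of the weight intervals represent the given weights, and each mark is a token of value $0$.

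We maintain two invariants for every orbit whose root is at most $R$. The current weights of its cells in $[1,R]$ add up to its total weight. The tokens of its marks lie on its cells in $[1,R]$.

Consider a phrase $(y,R]$ with shift $p$. We must transfer the weight of each cell in it to the congruent cell modulo $p$ in the window $(y-p,y]$, which lies in the same orbit. Perform $\op{Fold}(y,p)$, which moves the marks correctly.

A token of value $c$ in chunk $j$ moves from a position $z+jp$ to the position $z$ in the window. It contributed $c$ to every cell up to $z+jp$. After the transfer, a cell $x$ of the window should therefore receive $(j+1)c$ from it if $x\le z$, and $jc$ if $x>z$. A cell to the left of the window should still receive $c$. The moved token supplies all of this except for $jc$ on each cell of the window.

Let $C$ be the sum of $jc$ over all moved tokens. It is obtained during the fold from the value sums of the chunks. We insert a token of value $C$ at $y$ and a token of value $-C$ at $y-p$, which restores the invariants. Since $C$ is the sum of the previous current weights of $y+1,\,y+1+p,\,\dots$, we have $|C|\le NW$.

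Now consider an interval $(y,R]$ of roots. Each of its cells is the only cell of its orbit in $[1,R]$. For every mark token at a position $x\in(y,R]$, report the root $x$ and the weight $\op{Sum}(x)$. Then replace all tokens in $(y,R]$ by one token at $y$ that carries their total value.

The pass creates $M=O(k\log^2N)$ tokens and performs $O(M)$ operations. By Theorem~\ref{thm:tree} it takes $O(kL^3\log(kL))$ time.
\end{proof}

\end{document}
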